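\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{terminology}[theorem]{Terminology}

\DeclareMathOperator{\PL}{PL}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\II}{\mathbf{I}}

\begin{document}
\title{Itineraries and the Length Formula for\\ Thompson's Group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Belk--Brown formula for word length in Thompson's
group $F$ with respect to $\{x_0,x_1\}$. Points of the real line are sorted into
three types, and each generator changes the type of exactly one point. The length
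of a word is therefore a sum of lengths of walks on a path with three vertices,
and the table of weights in the formula is a list of shortest such walks. One
commutation shows that all of these walks can be realized at once. We also obtain
a description of all minimum-length words.
\end{abstract}

\section{Introduction}

Thompson's group
\begin{equation*}
F=\langle x_0,x_1,x_2,\ldots\mid x_nx_k=x_kx_{n+1}\text{ for }n>k\rangle
\end{equation*}
is generated by $x_0$ and $x_1$, and acts faithfully on the real line by
piecewise-linear homeomorphisms. J.~Belk and K.~Brown \cite{BeBr} encode this
action by \emph{forest diagrams}. Their main theorem computes the
$\{x_0,x_1\}$-length of an element from its diagram: count the carets, and add a
weight of $0$, $1$, or $2$ for each space between leaves.

Their proof tracks how this sum changes when the element is multiplied by a
generator, with cases according to the labels near the pointer and the behavior
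of the support. We will instead keep one diagram fixed, and follow individual
points of the line as a word acts on them. No rules for multiplying diagrams are
needed, and no label is ever updated. The only enumeration in the proof is a list
of short walks on a three-vertex path, and this list is the weight table itself.

The sections are arranged as follows:
\begin{itemize}
\item \textbf{Section 2} recalls the action of $F$ on the line and the definition
of a forest diagram.
\item \textbf{Section 3} states the length formula, introduces itineraries, and
gives the proof. It ends with the description of minimum-length words.
\end{itemize}

\section{Background on $F$}

From the literature we take only the standard realization of $F$ as a group of
homeomorphisms. See \cite{CFP} for the version on the unit interval, and
\cite[\S3.1]{BeBr} for the change of coordinates.

\subsection{The Action on the Line}

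We identify $F$ with the group $\PL_2(\mathbb{R})$ of increasing piecewise-linear
homeomorphisms of $\mathbb{R}$ that have finitely many breakpoints, all with
dyadic coordinates, have powers of $2$ as slopes, and agree with integer
translations near $-\infty$ and near $+\infty$. The generators are:
\begin{equation*}
x_0(u)=u-1,\qquad\qquad
x_1(u)=\begin{cases}u&u\leq 0\\ u/2&0\leq u\leq 2\\ u-1&u\geq 2.\end{cases}
\end{equation*}
Products are compositions, so the rightmost letter of a word acts first. A
\emph{letter} is one of $x_0^{\pm1},x_1^{\pm1}$.

A \emph{standard interval} is one of the form $[j/2^m,(j+1)/2^m]$ with
$j\in\mathbb{Z}$ and $m\geq0$. Those with $m=0$ are the \emph{unit intervals}. We
say that $f$ is \emph{regular} on a standard interval if it maps this interval
linearly onto a standard interval. Regularity passes to standard subintervals.
The formulas above show that:
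\begin{equation}\label{eq:regular}
\parbox{0.8\textwidth}{Every letter is regular on every standard interval, except
that $x_1^{-1}$ is not regular on $[0,1]$.}
\end{equation}

\subsection{Forest Diagrams}

A \emph{dyadic subdivision} of $\mathbb{R}$ is obtained from the unit intervals by
finitely many successive bisections. We view it as a binary forest, with one tree
for each unit interval and a pointer at the tree for $[0,1]$. The intervals of the
subdivision are the \emph{leaves}, their endpoints are the \emph{spaces}, and the
intervals that were bisected are the \emph{carets}. The integers are the spaces
between trees. Every other space is the midpoint of exactly one caret.

A \emph{forest diagram} for $f\in F$ is a pair of dyadic subdivisions, called
\emph{bottom} and \emph{top}, such that $f$ maps each bottom leaf linearly onto a
top leaf. One exists because $f$ is regular on all standard intervals that are
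short enough or far enough from $0$. Two carets are \emph{opposing} if the halves
of the bottom one are leaves which $f$ maps to the halves of the top one. Deleting
opposing pairs leads to a \emph{reduced} diagram, meaning one with no such pair.

\begin{lemma}\label{lem:reduced}
In a reduced forest diagram for $f$, the bottom carets are exactly the standard
intervals on which $f$ is not regular.
\end{lemma}

\begin{proof}
A standard interval that is not a caret lies in a leaf, so $f$ is regular on it.
If $f$ were regular on a caret, it would be regular on a smallest caret $K$ inside
that one. The halves of $K$ are bottom leaves, so the halves of the standard
interval $f(K)$ are top leaves. Then $f(K)$ is a top caret opposing $K$.
\end{proof}

In particular, the reduced diagram is unique. Exchanging top and bottom gives the
reduced diagram for $f^{-1}$.

\begin{terminology}
We describe both forests using points of the domain. Thus the bottom space $t$ and
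the top space $f(t)$ are together called the \emph{space $t$}. To each caret we
attach three spaces $p<t<q$: for a bottom caret these are its endpoints and
midpoint, and for a top caret they are the preimages of these under $f$. We call
$[p,q]$ the \emph{span} of the caret and $t$ its \emph{apex}.

The \emph{support} of the diagram is the smallest interval $[a,b]$ containing
$[0,1]$, $f^{-1}[0,1]$, and the spans of all carets. A space $t$ is \emph{in the
support} if $a<t<b$.
\end{terminology}

\section{Lengths in $F$}

The first exact formula for lengths in $F$ is due to S.~B.~Fordham \cite{Ford}, who
used tree diagrams. It was simplified by V.~Guba \cite{Guba} and by Belk and Brown
\cite{BeBr}. M.~Horak, M.~Stein, and J.~Taback \cite{HST} compare the three
formulas and extend them to larger generating sets, and M.~G\'omez Reynolds
\cite{Gom} has recently extended the forest version to the groups $F(n)$. These
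proofs all compare the values of the proposed formula at neighboring vertices of
the Cayley graph.

Several ideas used below have earlier sources. Belk and Brown explain a weight
informally as the number of times a space has to be crossed
\cite[Remark~4.2.3]{BeBr}, and our proof makes this explanation precise. Our
shortening move extends their rewriting of strongly positive words into
anti-normal form \cite[\S4.1]{BeBr}. It rests on the familiar disjoint-support
argument behind the two defining relations of $F$ \cite{CFP}.
Lemma~\ref{lem:one} is visible in the Schreier graph of $F$ on the dyadic
rationals, described by D.~Savchuk \cite{Sav} and V.~Kaimanovich \cite{Kai}.
Keeping track of the intervals on which an element is not regular is in the spirit
of D.~Farley's action of $F$ on Hilbert space \cite{Far}.

\subsection{The Length Formula}

Define the \emph{type} of a real number $u$ to be:
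\begin{equation*}
\LL\ \text{ if }u\in\{0,-1,-2,\ldots\},\qquad
\RR\ \text{ if }u\in\{1,2,3,\ldots\},\qquad
\II\ \text{ if }u\notin\mathbb{Z}.
\end{equation*}
Fix $f\in F$ and its reduced forest diagram, with support $[a,b]$. The
\emph{bottom type} of a space $t$ is the type of $t$, and its \emph{top type} is
the type of $f(t)$. In pictures, $\LL$ and $\RR$ are the spaces between trees to
the left and right of the pointer, and $\II$ is a space inside a tree.

The \emph{bottom label} of $t$ is its bottom type, except that $\RR$ or $\II$ is
replaced by $\NN$ when $t$ is the left endpoint of the span of a bottom caret. The
\emph{top label} is defined in the same way from the top type and the top carets.
These are the labels of \cite[\S4.2]{BeBr}. The two labels of a space determine
its \emph{weight}:
\begin{equation*}
\begin{array}{|c|cccc|}
\hline
&\LL&\NN&\RR&\II\\
\hline
\LL&2&1&1&1\\
\NN&1&2&2&2\\
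\RR&1&2&2&0\\
\II&1&2&0&0\\
\hline
\end{array}
\end{equation*}

\begin{theorem}[The Length Formula {\cite[Theorem~4.2.2]{BeBr}}]\label{thm:main}
Let $\ell_0(f)$ be the total weight of the spaces in the support of the reduced
forest diagram for $f$, and let $\ell_1(f)$ be the number of carets in this
diagram. Then $f$ has length
\begin{equation*}
\ell_0(f)+\ell_1(f)
\end{equation*}
with respect to $\{x_0,x_1\}$.
\end{theorem}

\subsection{Itineraries}

\begin{lemma}\label{lem:one}
Each letter changes the type of exactly one real number. For $x_0$ the change is
$1\mapsto0$, from $\RR$ to $\LL$. For $x_1$ it is $1\mapsto\frac12$, from $\RR$ to
$\II$. The inverse letters make the reverse changes.
\end{lemma}

\begin{proof}
This is clear for $x_0$. The bijection $x_1$ fixes $0,-1,-2,\ldots$ and maps
$\{2,3,\ldots\}$ onto $\{1,2,\ldots\}$, so it sends all other numbers to
non-integers.
\end{proof}

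Let $w=s_n\cdots s_1$ be a word for $f$, and put $f_k=s_k\cdots s_1$, so that
$f_0$ is the identity and $f_n=f$. We call $f_k(t)$ the \emph{position} of the
point $t$ at \emph{time} $k$.

\begin{definition}
The \emph{itinerary} of $t\in\mathbb{R}$ is the sequence of types of
$f_0(t),\ldots,f_n(t)$, written from left to right with consecutive repetitions
removed.
\end{definition}

By Lemma~\ref{lem:one}, an itinerary is a walk on the path:
\begin{equation*}
\LL\ \overset{x_0^{\pm1}}{\rule[0.5ex]{3em}{0.4pt}}\ \RR\
\overset{x_1^{\pm1}}{\rule[0.5ex]{3em}{0.4pt}}\ \II
\end{equation*}
and each letter of $w$ contributes one step to one itinerary. Hence:
\begin{equation}\label{eq:count}
\text{the length of $w$ is the total number of steps in all itineraries.}
\end{equation}

Call a space \emph{marked} if it is the left endpoint of the span of some caret,
top or bottom. For each space $t$ in the support, consider the nonconstant walks
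from its bottom type to its top type, and if $t$ is marked require them to visit
$\LL$. The following table gives a shortest such walk, which we call the
\emph{model} for $t$. It is to be reversed if necessary, so as to start at the
bottom type.
\begin{equation*}
\begin{array}{|l|l|c|c|}
\hline
\text{types of }t&\text{model}&\LL\text{--}\RR\text{ steps}&
\RR\text{--}\II\text{ steps}\\
\hline
\LL,\LL&\LL\RR\LL&2&0\\
\LL,\RR&\LL\RR&1&0\\
\LL,\II&\LL\RR\II&1&1\\
\RR,\RR&\RR\LL\RR&2&0\\
\RR,\II\text{, unmarked}&\RR\II&0&1\\
\RR,\II\text{, marked}&\RR\LL\RR\II&2&1\\
\II,\II\text{, unmarked}&\II\RR\II&0&2\\
\II,\II\text{, marked}&\II\RR\LL\RR\II&2&2\\
\hline
\end{array}
\end{equation*}
When neither type is $\LL$, a space is marked exactly when one of its labels is
$\NN$. So the third column is the weight of $t$. The fourth column is the number
of types of $t$ equal to $\II$, which is the number of carets with apex $t$. Since
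every apex is in the support:
\begin{equation}\label{eq:models}
\ell_0(f)+\ell_1(f)\text{ is the total number of steps in all models.}
\end{equation}

\begin{example}\label{ex:small}
The element $f=x_0^{-1}x_1x_0x_1$ has no bottom carets, and two top carets with
spans $[0,2]$ and $[2,4]$. The spaces in the support are $1$, $2$, and $3$, of
which only $2$ is marked. Their positions are:
\begin{equation*}
\begin{array}{|c|ccccc|l|}
\hline
\text{time}&0&1&2&3&4&\text{itinerary}\\
\hline
t=1&1&1/2&-1/2&-1/2&1/2&\RR\II\\
t=2&2&1&0&0&1&\RR\LL\RR\\
t=3&3&2&1&1/2&3/2&\RR\II\\
\hline
\end{array}
\end{equation*}
Each of them follows its model.
\end{example}

\subsection{The Proof of the Length Formula}

In view of \eqref{eq:count} and \eqref{eq:models}, we must show that no itinerary
is shorter than its model, and that some word realizes the models with no other
steps.

Consider a caret with span $[p,q]$ and apex $t$. If it is a bottom caret, we say
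that a letter $x_1^{-1}$ of $w$ \emph{builds} it if this letter moves $(p,t,q)$
from positions $(0,\frac12,1)$ to positions $(0,1,2)$. If it is a top caret, we
say that a letter $x_1$ \emph{builds} it if this letter moves $(p,t,q)$ from
$(0,1,2)$ to $(0,\frac12,1)$. A letter builds at most one caret, and the point
whose type it changes is then the apex.

\begin{lemma}\label{lem:build}
In any word for $f$, every caret is built by some letter.
\end{lemma}

\begin{proof}
Let $K$ be a bottom caret. Then $f_0$ is regular on $K$, and by
Lemma~\ref{lem:reduced} $f_n$ is not. Let $f_k$ be the first that is not. By
\eqref{eq:regular}, $s_k=x_1^{-1}$ and $f_{k-1}$ maps $K$ linearly onto $[0,1]$.
Thus $s_k$ builds $K$. For top carets, apply this to the word $w^{-1}$ for
$f^{-1}$.
\end{proof}

\begin{proposition}[Lower Bound]\label{prop:lower}
In any word for $f$, the itinerary of a space $t$ in the support is nonconstant,
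and visits $\LL$ if $t$ is marked. It therefore has at least as many steps as the
model for $t$.
\end{proposition}

\begin{proof}
Each of the intervals used to define the support is in position $[0,1]$ at some
time: $[0,1]$ at the start, $f^{-1}[0,1]$ at the end, and the span of a caret just
before or just after the caret is built. So a marked space is at some time in
position $0$, which has type $\LL$.

For the same reason, $a$ is at some time in position $0$, and $b$ is at some time
in position $1$. As $a<t<b$, the type of $t$ is not $\LL$ at the first of these
times, and is not $\RR$ at the second. Nor is it always $\II$, since a non-integer
space is an apex and changes type when its caret is built.
\end{proof}

We turn to the upper bound. Call a word for $f$ \emph{tight} if it has exactly
$\ell_1(f)$ letters $x_1^{\pm1}$. By Lemma~\ref{lem:build}, building is then a
bijection between these letters and the carets.

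\begin{lemma}\label{lem:tight}
Every $f\in F$ has a tight word.
\end{lemma}

\begin{proof}
Suppose that $g$ maps the unit intervals linearly onto the leaves of a dyadic
subdivision. Then $gx_0^{-j}x_1$ does the same for the subdivision in which the
leaf $g([j,j+1])$ has been bisected. Starting from the empty word, we obtain words
$g$ and $h$ that do this for the bottom and top forests of $f$, with one letter
$x_1^{\pm1}$ for each caret. Now $h^{-1}fg$ maps unit intervals linearly onto unit
intervals, so it is a power $x_0^i$. The word $hx_0^ig^{-1}$ is tight.
\end{proof}

\begin{lemma}[Shortening]\label{lem:short}
In a shortest tight word $w$ for $f$, no itinerary contains $\RR\LL\RR\LL$ or its
reverse, and the itinerary of an unmarked space does not contain $\RR\LL\RR\II$ or
its reverse.
\end{lemma}

\begin{proof}
Passing to $w^{-1}$ and $f^{-1}$ reverses itineraries and preserves marking, so we
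may ignore the reverses. Suppose that one of the two patterns occurs for $t$. Its
three steps are made by the displayed letters of a subword:
\begin{equation*}
s\,V\,x_0^{-1}\,U\,x_0
\end{equation*}
where $s=x_0$ for the first pattern and $s=x_1$ for the second. During $U$ the
point $t$ goes from position $0$ to position $0$ and keeps type $\LL$. During $V$
it goes from position $1$ to position $1$ and keeps type $\RR$.

A letter that sends a positive integer $j$ to a positive integer is a translation
on $[j,\infty)$. Hence each letter of $V$ translates the half-line to the right of
the position of $t$, and $V$ is the identity on $[1,\infty)$. Similarly, every
letter is a translation on $(-\infty,0]$, so $U$ is the identity on $(-\infty,0]$.
Put $A=sVx_0^{-1}$.
\begin{itemize}
\item If $s=x_0$, then $A$ is the identity on $[0,\infty)$, while $U$ is the
identity on $(-\infty,0]$.
\item If $s=x_1$, then $A$ is the identity on $[1,\infty)$. Each letter
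$x_1^{\pm1}$ of $U$ builds a caret, so it acts while a marked space is in position
$0$. Since $t$ is unmarked, its position is then at most $-1$. Thus each letter of
$U$ translates the half-line ending one unit to the right of the position of $t$,
and $U$ is the identity on $(-\infty,1]$.
\end{itemize}
In both cases $A$ and $U$ move disjoint sets of points, so they commute. Therefore:
\begin{equation*}
s\,V\,x_0^{-1}\,U\,x_0\;=\;A\,U\,x_0\;=\;U\,A\,x_0\;=\;U\,s\,V.
\end{equation*}
This substitution produces a shorter tight word, a contradiction.
\end{proof}

\begin{proposition}[Upper Bound]\label{prop:upper}
In a shortest tight word $w$ for $f$, each space in the support follows its model,
and every other point has constant itinerary.
\end{proposition}

\begin{proof}
The inequalities $f_k(a)\leq0$ and $f_k(b)\geq1$ hold for $k=0$ and $k=n$. They
also hold just before and after each letter $x_1^{\pm1}$, since this letter builds
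a caret whose span lies in $[a,b]$. Between these times positions change
monotonically, because $w$ has no subword $x_0x_0^{-1}$ or $x_0^{-1}x_0$. So the
inequalities hold for all $k$.

Let $t$ be a point with nonconstant itinerary. By Lemma~\ref{lem:one}, its position
is $1$ at some time and less than $1$ at another, so $a<t<b$. Either $t$ is an
integer, or its first step is made by a letter $x_1^{-1}$ and $t$ is an apex.
Hence $t$ is a space in the support.

Now let $t$ be any space in the support. Its itinerary is nonconstant by
Proposition~\ref{prop:lower}. By tightness it has one $\RR$--$\II$ step for each
caret with apex $t$, that is, one for each of its ends equal to $\II$. So $\II$
occurs only at the ends. By Lemma~\ref{lem:short}, deleting these occurrences
leaves one of:
\begin{equation*}
\RR,\qquad\LL\RR,\qquad\RR\LL,\qquad\LL\RR\LL,\qquad\RR\LL\RR.
\end{equation*}
The itinerary is therefore one of the eight walks in the table of models, up to
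reversal. Its ends determine which one, except for the choice between $\RR\II$ and
$\RR\LL\RR\II$, or between $\II\RR\II$ and $\II\RR\LL\RR\II$. It is the longer walk
if $t$ is marked, by Proposition~\ref{prop:lower}, and the shorter walk otherwise,
by Lemma~\ref{lem:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:count}, \eqref{eq:models}, and Proposition~\ref{prop:lower}, every
word for $f$ has length at least $\ell_0(f)+\ell_1(f)$. A shortest tight word
exists by Lemma~\ref{lem:tight}, and it has exactly this length by
Proposition~\ref{prop:upper}.
\end{proof}

\subsection{Minimum-Length Words}

The word just obtained has $\ell_1(f)$ letters $x_1^{\pm1}$, one building each
caret, and $\ell_0(f)$ letters $x_0^{\pm1}$. This recovers
\cite[Corollary~4.3.8]{BeBr}. Moreover, the number of letters $x_0^{\pm1}$ that
carry the pointer across a given space is exactly the weight of that space.

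\begin{example}
The word $x_1x_0^{-2}x_1x_0^2$ is a tight word for the element of
Example~\ref{ex:small}. It gives the unmarked space $1$ the itinerary
$\RR\LL\RR\II$. The substitution of Lemma~\ref{lem:short}, with $s=x_1$, $V$ empty,
and $U=x_0^{-1}x_1x_0$, turns it into the minimum-length word $x_0^{-1}x_1x_0x_1$.
\end{example}

The proof also identifies the minimum-length words that are not tight.

\begin{corollary}
A word for $f$ has minimum length if and only if:
\begin{enumerate}
\item Each space in the support follows its model, except that an unmarked space
with both types $\RR$ may follow $\RR\II\RR$ instead, and
\item Every other point has constant itinerary.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, a word has minimum length exactly when condition (2)
holds and each space in the support follows a shortest walk allowed by
Proposition~\ref{prop:lower}. This shortest walk is unique, except that an unmarked
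space can return from $\RR$ to $\RR$ through either $\LL$ or $\II$.
\end{proof}

The itinerary $\RR\II\RR$ accounts for the temporary bridges observed in
\cite[\S4.4]{BeBr}. For instance, $x_0^{-2}x_1x_0^2$ and
$x_1^{-1}x_0^{-1}x_1x_0x_1$ are both minimum-length words for $x_3$. The space $1$
follows $\RR\LL\RR$ in the first and $\RR\II\RR$ in the second.

\end{document}
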